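\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\leff}{\lambda_{\mathrm{eff}}}

\begin{document}

\begin{frontmatter}
\title{Phantom induced Higgs effect with a finite number of phantom fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state of a Higgs field coupled to an $N$-component ``phantom''
scalar is studied rigorously at finite $N$ on the infinite four-dimensional
lattice. The $N=\infty$ potential is shown to control the exact free energy
and condensate for every $N\ge1$, with an explicit error. Symmetry breaking is
proved in a region where the renormalised squared masses are positive and the
origin is a local minimum of the potential. The condensate jumps at a first
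order transition of Coleman-Weinberg type. This transition is established for
large $N$ at any value of the $SU(2)$ gauge coupling, and at weak coupling for
any $N$, including $N=1$. Error bounds are also given for the Higgs and the
massive vector propagators.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Gauge singlet scalars can communicate with the Standard Model through a
biquadratic coupling to the Higgs doublet \cite{patt}. Their fluctuations may
then trigger electroweak symmetry breaking by the mechanism of Coleman and
Weinberg \cite{cw}. The resulting potentials, including those with a barrier
at zero temperature, have been explored in the loop expansion
\cite{espinosa,tamarit,endo}. Evidence for fluctuation induced first order
transitions in scalar theories comes also from truncated flow equations
\cite{bornholdt} and from simulations \cite{shen}.

Patk\'os and Sz\'ep solved the model with a self-interacting $O(N)$ phantom
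multiplet at $N=\infty$ \cite{ps1}. They found a Higgs condensate for positive
renormalised squared masses, and a modified relation between the condensate
and the Higgs mass. They asked whether these findings persist at finite $N$.
Their later study \cite{ps2} mapped the large $N$ phase structure and argued
by power counting that the gauge fields are subdominant.

This letter answers the question in lattice regularisation, without appeal to
any formal expansion. We bound the difference between the exact theory and the
$N=\infty$ solution for all $N\ge1$. The small parameter is the size
$\lambda_i/N$ of the actual quartic couplings, so the same estimate covers
many phantoms with $\lambda_i$ of any fixed size and a single weakly coupled
one. The gauge fields can be kept dynamical. We also prove that the condensate
jumps at a strictly positive squared mass, in a range of couplings
complementary to the examples of \cite{ps1,ps2}. We know of no earlier proof
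of the Coleman-Weinberg transition in a four-dimensional model with quartic
interactions.

Rigorous large $N$ results exist for the pure $O(N)$ models
\cite{kupiainen,szz,delgadino} and for the lattice Gross-Neveu model
\cite{fabbri}. Dyson-Schwinger equations are used for this purpose in
\cite{szz}. The idea of confining an order parameter by two-sided free energy
bounds is that of Biskup and Chayes \cite{bc}. Our proof of the discontinuity
follows the scheme of \cite{ks}, with blocks of spins as in \cite{bck}.
Massive Gaussian limits of gauge fields coupled to a Higgs field of fixed
length were obtained in \cite{chatterjee,ryz}, whereas here the length is
generated by the phantoms. The step which makes these methods applicable is a
bound on the phantom integral by the local $N=\infty$ potential, valid for
every Higgs configuration and every $N$.

\section{Leading order ground state}

We use a periodic lattice of unit spacing with $\Omega=L^4$ sites, where $L$
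is a power of 2. The fields are $\Phi_x\in\mathbb{R}^n$ and
$\psi_x\in\mathbb{R}^N$. With $s_x=\Phi_x^2/N$ and $t_x=\psi_x^2/N$, the
Euclidean action of the model of \cite{ps1} is
\begin{align}
S&=\frac12\sum_{\av{xx'}}\left[|D\Phi|_{xx'}^2+(\psi_x-\psi_{x'})^2\right]
+N\sum_x u(s_x,t_x)+S_g,\nonumber\\
u(s,t)&=\frac{m_2^2}{2}t+\frac{m_3^2}{2}s+\frac{\lambda_1}{24}t^2
+\frac{\lambda_2}{24}s^2+\frac{\lambda_3}{12}st,
\label{action}
\end{align}
where $|D\Phi|_{xx'}=|\Phi_x-U_{xx'}\Phi_{x'}|$, $\lambda_1\ge0$ and
$\lambda_2,\lambda_3>0$. In the ungauged model $U=1$, $S_g=0$ and $n$ is
arbitrary; $n=1$ is the $O(N)\times Z_2$ theory. In the gauged model $n=4$,
$\Phi_x$ is a quaternion, $U_{xx'}\in SU(2)$ is a unit quaternion, and
$S_g=\beta\sum_p(1-\re U_p)$ is the Wilson action with $\beta=4/e^2\ge0$. In
the partition function $Z$ the links carry normalised Haar measure and each
real scalar the measure $d\varphi/\sqrt{2\pi}$.

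With $\hat k^2=4\sum_\mu\sin^2(k_\mu/2)$ we need the Brillouin zone averages
\begin{gather}
\ell(z)=\int_k\ln(\hat k^2+z),\qquad T(z)=\int_k\frac1{\hat k^2+z},\nonumber\\
B(p,z)=\int_k\frac1{(\hat k^2+z)(\widehat{p-k}{}^{\,2}+z)}.
\end{gather}
The constant $T_0=T(0)$ is finite, and $0<B(p,z)\le B(0,z)=-T'(z)$. We assume
throughout that $m_2^2+\lambda_1T_0/6>0$, which means that the phantoms are
massive at leading order. The gap equation
\be
z=m_2^2+\frac{\lambda_3}{6}s+\frac{\lambda_1}{6}T(z)
\label{gap}
\ee
then has a unique solution $z(s)\ge z_0:=z(0)>0$ for each $s\ge0$. Writing
$\rho(s)=T(z(s))$, the $N=\infty$ potential per phantom component is
\be
V(s)=\frac{m_3^2}{2}s+\frac{\lambda_2}{24}s^2+\frac12\ell(z(s))
-\frac{\lambda_1}{24}\rho(s)^2 .
\ee
From (\ref{gap}) one gets $\rho'=-\lambda_3B/(6+\lambda_1B)$ with
$B=B(0,z(s))$, and
\be
2V'(s)=m_3^2+\frac{\lambda_2}{6}s+\frac{\lambda_3}{6}\rho(s),\qquad
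12V''(s)=\lambda_2-\frac{\lambda_3^2B}{6+\lambda_1B}=:\leff(s).
\label{Vder}
\ee
Thus $V'(v^2)=0$ is the equation of state of \cite{ps1}. We trade $m_3^2$ for
\be
M^2=2V'(0)=m_3^2+\frac{\lambda_3}{6}T(z_0),
\ee
the renormalised squared Higgs mass of the symmetric $N=\infty$ solution.

The absolute minimum of $V$ is found from
\begin{align}
V(s)-V(0)&=\frac s2\left[M^2-H(s)\right],\nonumber\\
H(s)&=-\frac16\int_0^1d\tau
\left[\lambda_2\tau s+\lambda_3\big(\rho(\tau s)-\rho(0)\big)\right].
\end{align}
Since $B$ decreases with $s$, the functions $\rho$, $V'$ and $-H$ are strictly
convex. Moreover $H(0)=0$, $H'(0)=-\leff(0)/12$ and $H(\infty)=-\infty$. So $H$
has a unique maximum $M_c^2=H(s_c)$ on $s\ge0$. Both $s_c$ and $M_c^2$ are
positive if
\be
\leff(0)<0,\qquad\mbox{that is}\qquad
\gamma:=\frac{\lambda_2}{\lambda_3^2}<\frac{B(0,z_0)}{6+\lambda_1B(0,z_0)},
\label{crit}
\ee
and both vanish otherwise.

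Let $s_*=s_*(M^2)$ be an absolute minimum of $V$, and put
$W(s)=V(s)-V(s_*)\ge0$. For $M^2>M_c^2$ one has $s_*=0$. At $M^2=M_c^2$ the
minima are $0$ and $s_c$. For $M^2<M_c^2$ one has $2V'(s_c)=M^2-M_c^2<0$, so
by the convexity of $V'$ the minimum is unique, $s_*>s_c$ and
$\leff(s_*)>0$. As $W$ grows quadratically, in this last case
\be
W(s)\ge c\,(s-s_*)^2\quad\mbox{with some }c>0.
\label{quad}
\ee

We can now state the results for the exact theory. Let
$f=-\lim\Omega^{-1}\ln Z$. Let $f_0$ be the sum of $n\ell(0)/2$ and the free
energy density of the pure gauge theory, if present. In the ungauged model,
spontaneous symmetry breaking is measured by the long range order
\be
v_N^2=\lim\frac1N\Big\langle\Big(\frac1\Omega\sum_x\Phi_x\Big)^2\Big\rangle .
\ee
In the gauged model we use the gauge invariant condensate $\av{s}=\av{s_x}$.
The limit $L\to\infty$ is always taken first, and the statements hold for any
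limit point. Since $-\Omega^{-1}\ln Z$ is concave in $M^2$, we may use a
subsequence on which it converges for all $M^2$. The letter $C$ stands for
constants independent of $N$ and $L$.

The errors are expressed through
\be
\eps=\frac{\lambda_1T_0^2}{12}+\frac{\lambda_2s_*T_0}{6}
+\frac{n(n+2)\lambda_2T_0^2}{24N}+nT_0V'(s_*)+\eps_g(s_*).
\label{eps}
\ee
Here $\eps_g=0$ in the ungauged model. In the gauged model
\be
\eps_g(s)=C\min\left\{\ln(2+\beta+Ns),\;
(1+Ns)\Big(\frac{\ln(2+\beta)}{2+\beta}\Big)^{1/3}\right\}
\label{epsg}
\ee
with a purely numerical $C$. Use the first entry for $\beta\le N^3$ and the
second for $\beta>N^3$. At fixed $m_i^2,\lambda_i$ this gives
$\eps\le C\ln 2N$, uniformly in $\beta$. Without gauge fields $\eps\le C$.

\medskip
\noindent i) {\it For all $N\ge1$, all couplings allowed above and all
$\xi>0$,}
\begin{gather}
0\le f-f_0-NV(s_*)\le\eps,\qquad \av{W(s_x)}\le\frac{\eps}{N},
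\label{R1}\\
s_*(M^2+\xi)-\frac{2\eps}{N\xi}\le\av s\le s_*(M^2-\xi)+\frac{2\eps}{N\xi}.
\label{R2}
\end{gather}
{\it In the ungauged model $\av s-nT_0/N\le v_N^2\le\av s$. In particular, for
$M^2<M_c^2$,}
\be
v_N^2\ge s_c-\frac1N\left[nT_0+\frac{2\eps}{M_c^2-M^2}\right].
\label{R3}
\ee

\noindent ii) {\it Let $(m_2^2,\lambda_1,\gamma)$ range over a compact set on
which $z_0>0$, $\gamma>0$ and (\ref{crit}) hold, and let
$0<\lambda_3\le\bar\lambda$. For each $0<\delta<1/2$ there is a $g_0>0$ with
the following property. Whenever $N\ge1$ and
\be
g:=\frac{\lambda_1+\lambda_3+\eps_g(s_c)}{N}\le g_0,
\label{g}
\ee
there is an $M_t^2$ with $|M_t^2-M_c^2|\le\delta M_c^2$ such that
\be
\av s\ge(1-\delta)s_c\quad\mbox{for }M^2<M_t^2,\qquad
\av s\le\delta s_c\quad\mbox{for }M^2>M_t^2.
\label{R4}
\ee
Hence $\partial f/\partial M^2$ is discontinuous at $M_t^2>0$.}

\medskip
Condition (\ref{g}) holds at fixed $\lambda_i$ for all $N\ge N_0$ and all
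$\beta$. It also holds at any fixed $N$ if $\lambda_1,\lambda_3$ are small
and, in the gauged model, $\beta$ is then taken large enough.

\medskip
\noindent iii) {\it Fix $m_i^2,\lambda_i$ with $\lambda_1>0$ and $M^2<M_c^2$.
Put $v^2=s_*$, $\omega=1+\eps$, and define the Higgs fluctuation by
$\sigma_x=\sqrt N(s_x-v^2)/2v$. Then, uniformly in $x$ and $\beta$,
\begin{gather}
\av s=v^2+O(\omega/N),\qquad
\av{\sigma_0\sigma_x}=\int_pe^{ipx}G_\sigma(p)+O(\omega^{3/2}N^{-1/2}),
\label{R5}\\
G_\sigma^{-1}(p)=\hat p^2+\frac{v^2}{3}\left[\lambda_2
-\frac{\lambda_3^2B(p,z(v^2))}{6+\lambda_1B(p,z(v^2))}\right].
\label{Gsigma}
\end{gather}
In the gauged model define, on the link $l=(x,x')$, the gauge invariant fields
$\hat U_l=\bar\Phi_xU_l\Phi_{x'}/(|\Phi_x||\Phi_{x'}|)$ and
$A_l=\sqrt N\,\im\hat U_l$. If $\beta/N>0$ is fixed, then uniformly in $l,l'$
\be
\av{A^a_lA^b_{l'}}=\delta^{ab}\Big(v^2+\frac\beta N\,d^*d\Big)^{-1}_{ll'}
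+O(\omega^{3/2}N^{-1/2}),
\label{R6}
\ee
where $d$ is the lattice curl.}

\medskip
Eq.~(\ref{Gsigma}) is the Euclidean lattice form of the propagator found in
\cite{ps1}. The leading term of (\ref{R6}) describes a vector field of squared
mass $Nv^2/\beta=e^2Nv^2/4$. The three statements are proved in the next three
sections.

\section{Bounds at finite $N$}

We first need a determinant inequality. It combines the diamagnetic inequality
\cite{bfs} with a bound of Golden-Thompson type. Let $-\Delta_U=8-K$ be the
covariant Laplacian on $n$-component fields, $K$ being the hopping matrix. Let
$\ell_L$ be the finite volume version of $\ell$. For arbitrary $z_x>0$,
\be
\ln\det(-\Delta_U+z)\ge n\sum_x\ell_L(z_x).
\label{det}
\ee
To see this, put $J_x=(8+z_x)^{-1}$ and use the convergent expansion
\[
\ln\det(-\Delta_U+z)=-n\sum_x\ln J_x-\sum_{k\ge1}\frac1k\mathrm{Tr}(JK)^k .
\]
A closed walk $x_1,\dots,x_k$ contributes to the trace at most
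$n\prod_iJ_{x_i}\le(n/k)\sum_iJ_{x_i}^k$. Hence
$\mathrm{Tr}(JK)^k\le n\,c_k\sum_xJ_x^k$, where $c_k$ counts the closed walks
of length $k$ starting at a given site. Both steps are equalities for $U=1$
and constant $z$, so resummation gives (\ref{det}). Only walks with $k\ge L$
distinguish $\ell_L$ from $\ell$, so $\ell_L\to\ell$ uniformly for $z\ge z_0$.

For $0\le\alpha<1$ and $0\le\theta\le1/2$ consider the non-negative quantity
\be
E=N\sum_x\left[\alpha W(s_x)+\frac{\lambda_1}{24}\big(t_x-\rho(s_x)\big)^2
\right]+\frac\theta2\sum_{\av{xx'}}|D\Phi|^2_{xx'} .
\ee
We shall bound $Z\av{e^E}$ from above and $Z$ from below.

The upper bound starts from the identity
\be
u(s,t)=V(s)+\frac12z(s)\,t-\frac12\ell(z(s))
+\frac{\lambda_1}{24}\big(t-\rho(s)\big)^2,
\label{square}
\ee
which follows from (\ref{gap}). We apply it at each site with the local value
$s_x$. Its last term cancels in $S-E$, and the $\psi$ integral becomes
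Gaussian. By (\ref{det}), for every Higgs configuration,
\be
\det\big(-\Delta+z(s)\big)^{-N/2}\,e^{\frac N2\sum_x\ell(z(s_x))}
\le e^{o(\Omega)} .
\label{local}
\ee
The remaining Higgs potential is $NV(s_*)+(1-\alpha)NW(s)$. Since $W\ge0$
grows quadratically, for $\mu>0$ one has
$(1-\alpha)W(s)\ge(1-\theta)\mu s/2-c(\mu)$, with $c(\mu)\to0$ as $\mu\to0$.
The $\Phi$ integral is thereby bounded by a Gaussian one, to which (\ref{det})
applies for each $U$. We then integrate over $U$, let $L\to\infty$ and finally
$\mu\to0$. This gives
\be
\frac1\Omega\ln\left(Z\av{e^E}\right)\le-f_0-NV(s_*)-\frac n2\ln(1-\theta)+o(1).
\label{upper}
\ee

For the lower bound take $U=1$ first, and write $z=z(s_*)$, $\rho=\rho(s_*)$.
We use Jensen's inequality $-\ln Z\le-\ln Z_0+\av{S-S_0}_0$ with a Gaussian
trial action $S_0$. In it $\psi$ has covariance $(-\Delta+z)^{-1}$. The field
$\Phi$ is independent of $\psi$, with a constant mean of length $\sqrt{Ns_*}$
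and covariance $(-\Delta+\mu)^{-1}$. Expansion of $u$ around $(s_*,\rho)$
gives exactly
\begin{align}
u(s,t)-\frac{zt}{2}+\frac{\ell(z)}2={}&V(s_*)+V'(s_*)(s-s_*)
+\frac{\lambda_2}{24}(s-s_*)^2\nonumber\\
&+\frac{\lambda_3}{12}(s-s_*)(t-\rho)+\frac{\lambda_1}{24}(t-\rho)^2 .
\end{align}
After $L\to\infty$ and $\mu\to0$ the required averages are
\begin{gather*}
\av{t-\rho}_0=0,\qquad N\av{(t-\rho)^2}_0=2\rho^2\le2T_0^2,\\
N\av{s-s_*}_0=nT_0,\qquad N\av{(s-s_*)^2}_0=4s_*T_0+n(n+2)T_0^2/N .
\end{gather*}
They produce the first four terms of (\ref{eps}). In the ungauged model,
therefore,
\be
-\frac1\Omega\ln Z\le f_0+NV(s_*)+\eps+o(1).
\label{lower}
\ee

In a fixed gauge background the kinetic term contains in addition
$\sum\Phi_x\cdot(1-U_{xx'})\Phi_{x'}$. Its trial average is at most
\be
\big(Ns_*+4T_0+o(1)\big)\sum_l(1-\re U_l),\qquad 1-\re U=\tfrac12|U-1|^2 .
\label{extra}
\ee
We estimate its effect in two ways. The first is to restrict every link to
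$|U_l-1|^2\le1/R$ with $R=2+\beta+Ns_*$. This set has Haar measure at least
$R^{-3/2}/C$ per link, and on it both (\ref{extra}) and $S_g$ are at most
$C\Omega$. The pure gauge partition function obeys $Z_g\le1$. So (\ref{lower})
holds with the first entry of (\ref{epsg}).

The second way is to apply Jensen's inequality also to the pure gauge average
$\av{\cdot}_g$. The restriction just used, now with $R=2+\beta$, gives
$-\ln Z_g\le C\Omega\ln(2+\beta)$. From
$1=Z_g\av{e^{S_g}}_g\ge Z_ge^{\av{S_g}_g}$ it follows that
\[
P:=\av{1-\re U_p}_g\le C\,\frac{\ln(2+\beta)}{2+\beta}.
\]
The scalar integral is gauge invariant, so (\ref{extra}) may be evaluated in
any gauge. Divide the sites into cubes of side $b$ and impose the complete
axial gauge in each. A link inside a cube is then a product of at most $3b$
conjugated plaquette variables. By the triangle and Schwarz inequalities,
$\av{1-\re U_l}_g\le9b^2P$ for such a link. The other links form a fraction
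$1/b+o(1)$ and contribute at most 2 each. Choosing $b$ of order $P^{-1/3}$
yields the second entry of (\ref{epsg}). Thus (\ref{lower}) holds in the
gauged model too.

Since $E\ge0$, Eqs.~(\ref{upper}) and (\ref{lower}) with $\theta=0$ give the
free energy bounds in (\ref{R1}). For general $\theta$ they give the estimate
on which the rest of the paper is based:
\be
\av{e^E}\le\exp\left\{\Omega\,[\eps+n\theta+o(1)]\right\}.
\label{master}
\ee
Jensen's inequality with $\theta=0$ and $\alpha\to1$ turns it into
$N\av{W}\le\eps$.

Next, $s'=s_*(M^2\pm\xi)$ minimises $V(s)\pm\xi s/2$. Therefore
\[
W(s)\ge V(s)-V(s')\ge\pm\frac\xi2(s'-s)\qquad\mbox{for all }s\ge0 .
\]
Averaging this inequality gives (\ref{R2}).

Finally, the ungauged model obeys the infrared bound of \cite{fss}, which
holds for any stable on-site potential:
$\Omega^{-1}\av{|\sum_x\Phi_xe^{ipx}|^2}\le n/\hat p^2$ for $p\ne0$. Summing
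over $p\neq0$ gives $0\le N(\av s-v_N^2)\le nT_0$. The choice $\xi=M_c^2-M^2$
in (\ref{R2}) now yields (\ref{R3}). This completes the proof of i).

\section{First order transition}

Eq.~(\ref{R2}) forces $\av s$ to change rapidly near $M_c^2$. To prove a jump
we must exclude the intermediate values.

The measure is reflection positive in lattice planes through sites. Indeed,
once the variables in two opposite planes are fixed, the two halves are
independent mirror copies. The chessboard estimate \cite{fils,biskup} is
therefore available in the following form. Cover the lattice by closed cubes
(blocks) of side $b$, with $L/b$ even. Let $F\ge0$ be a function of the
variables of one block, symmetric under the reflections of the block, and let
$F_i$ be its translates. For any set $I$ of blocks,
\be
\Big\langle\prod_{i\in I}F_i\Big\rangle\le
\Big\langle\prod_{\mathrm{all}\ i}F_i\Big\rangle^{|I|b^4/\Omega}.
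\label{chess}
\ee

Introduce $y=\lambda_3s$ and $h=M^2/\lambda_3$. As a function of $y$, the
potential depends only on $h$ and $(m_2^2,\lambda_1,\gamma)$. So
$y_c=\lambda_3s_c$ and $h_c=M_c^2/\lambda_3$ are continuous and positive on
the compact set of ii). All constants below are uniform on this set. For
$|h-h_c|\le h_c$, Eq.~(\ref{eps}) gives $\eps\le CNg$. For $g\le1$,
Eq.~(\ref{R1}) then gives $\av{y_x^2}\le C$.

Put $r_x=\sqrt{y_x}$ and $r_c=\sqrt{y_c}$, and choose $0<\zeta<r_c/4$. At
$h=h_c$ the only zeros of $W$ are $0$ and $y_c$. Hence there is a $w>0$ such
that $W\ge w(1+y)$ whenever $r$ is at least $\zeta$ away from both $0$ and
$r_c$. A change of $h$ adds $(h-h_c)y/2$ to $V(y)-V(0)$. On the same set of
$r$ we therefore have $W\ge w$ throughout the window
\be
|h-h_c|\le\kappa:=\min(w,\delta h_c).
\label{window}
\ee

Call a block {\it symmetric} if $r_x<2\zeta$ at all its sites, {\it broken} if
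$|r_x-r_c|<2\zeta$ at all its sites, and {\it bad} otherwise. Suppose that
$|r_x-r_{x'}|\le\zeta/4b$ on all links of a bad block. Then $r$ varies by at
most $\zeta$ over the block. No site can then be closer than $\zeta$ to $0$ or
$r_c$, so $W\ge w$ at every site. If the supposition fails, some link of the
block has
\[
|D\Phi|^2_{xx'}\ge\frac N{\lambda_3}(r_x-r_{x'})^2
>\frac{N\zeta^2}{16\lambda_3b^2}.
\]
Each block can be assigned $b^4$ sites of its own, and a link belongs to at
most 8 blocks. Take $b\ge2$ a power of 2, $\alpha=1/2$ and $\theta=b^{-4}$. If
all blocks are bad, then
\[
E\ge\frac{\Omega}{b^4}\,N\mathcal{E},\qquad
\mathcal{E}=\min\left\{\frac{wb^4}{2},\frac{\zeta^2}{256\lambda_3b^6}\right\}.
\]

Let $q=[\mathrm{Prob}(\mbox{all blocks are bad})]^{b^4/\Omega}$. By
(\ref{master}) and Markov's inequality,
$\ln q\le b^4\eps+n-N\mathcal{E}+o(1)$. Since $\lambda_3\le\bar\lambda$, for
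given $b,\zeta$ and small enough $g$ we have $b^4\eps\le N\mathcal{E}/2$. Using
$N\ge1$ and $N/\lambda_3\ge1/g$ we obtain
\be
\ln q\le n-\min\left\{\frac{wb^4}{4},\frac{\zeta^2}{512\,g\,b^6}\right\}+o(1).
\ee
Thus $q$ is made as small as we wish by choosing first $b$ large and then
$g_0$ small. This does not require $N$ to be large.

By (\ref{chess}), $k$ given blocks are all bad with probability at most $q^k$.
A symmetric and a broken block cannot touch, so they are separated by a
contour of bad blocks. The standard Peierls counting on the torus
\cite{fils,biskup} then shows, for small $q$, that any two given blocks are
both symmetric or both broken with probability at least $1-Cq$. The constant
is independent of $b$ and of the distance between the blocks.

Let $\nu_0$ and $\nu_1$ be the fractions of symmetric and broken blocks.
Averaging over pairs of blocks gives
$\av{\max(\nu_0,\nu_1)}\ge\av{\nu_0^2+\nu_1^2}\ge1-Cq$. Consider now
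$\bar y=\Omega^{-1}\sum_xy_x$. The sites outside the blocks of the majority
type are controlled by the Schwarz inequality and $\av{y_x^2}\le C$. One finds
\be
\big\langle\min(\bar y,|\bar y-y_c|)\big\rangle\le C(\zeta+\sqrt q)
\le\delta y_c,
\label{gapbound}
\ee
where the last step holds once $\zeta$, $b$ and $g_0$ are chosen, in this
order.

The concave function $f(h)$ is differentiable outside a countable set. At a
point of differentiability, $\bar y$ converges in probability to the number
$Y(h)=2f'(h)/N=\lambda_3\av s$. This follows from the exponential Chebyshev
inequality applied to $\av{e^{\mp\tau N\Omega\bar y/2}}=Z(h\pm\tau)/Z(h)$ with
small $\tau$. By (\ref{gapbound}), inside the window (\ref{window}) $Y$ avoids
the interval $(\delta y_c,(1-\delta)y_c)$.

On the other hand, (\ref{R2}) with $\xi=\lambda_3\kappa/2$ gives, inside the
window, $Y\ge y_c-Cg/\kappa$ for $h<h_c-\kappa/2$ and $Y\le Cg/\kappa$ for
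$h>h_c+\kappa/2$. For small $g_0$ values on both sides of the forbidden
interval therefore occur. Since $\av s$ is non-increasing in $h$, it jumps
across this interval at a single point of the window. This proves ii).

\section{Dyson-Schwinger equations}

Under the assumptions of iii) write $z=z(v^2)$, $G=(-\Delta+z)^{-1}$ and
$\chi_x=\sqrt N(t_x-\rho(v^2))$. Note that $G_{xx'}>0$ and
$\sum_{x'}G_{xx'}=1/z$. Let $\|F\|_k=\av{|F|^k}^{1/k}$.

We first bound the local moments. Take $\alpha=\theta=1/2$, and split
$E=\sum_iE_i$ by sharing each site and link term equally among the unit cubes
containing it. Eq.~(\ref{chess}) with $b=1$ and Eq.~(\ref{master}) give
$\av{e^{E_i}}\le e^{\eps+n+o(1)}$. Since $E_i\ge0$, it follows that
$\|E_i\|_k\le C_k\omega$. By (\ref{quad}) and the boundedness of $\rho'$,
\be
\|\sigma_x\|_k+\|\chi_x\|_k+\big\||D\Phi|_{xx'}\big\|_k\le C_k\sqrt\omega .
\label{moments}
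\ee
In particular, the moments of $|\psi_x\cdot\psi_{x'}|/N\le(t_x+t_{x'})/2$ are
bounded uniformly in $N$.

Because of (\ref{gap}) and $V'(v^2)=0$, the derivatives of the action are
\begin{align}
\frac{\partial S}{\partial\psi_x}&=(G^{-1}\psi)_x+\frac{a^\psi_x\psi_x}{\sqrt N},
&a^\psi&=\frac{\lambda_3v}{3}\sigma+\frac{\lambda_1}{6}\chi,\nonumber\\
\frac{\partial S}{\partial\Phi_x}&=(-\Delta_U\Phi)_x
+\frac{a^\Phi_x\Phi_x}{\sqrt N},
&a^\Phi&=\frac{\lambda_2v}{3}\sigma+\frac{\lambda_3}{6}\chi .
\end{align}
Define $Q_{xx'}=(\psi_x\cdot\psi_{x'}-NG_{xx'})/\sqrt N$, so that
$Q_{xx}=\chi_x$ in infinite volume. Integration by parts with the vector field
$\sum_{x''}G_{x'x''}\,\psi_x\cdot\partial/\partial\psi_{x''}$ gives the exact
equation
\be
\av{FQ_{xx'}}=\sum_{x''}G_{x'x''}\left\langle
\frac{\psi_x}{\sqrt N}\cdot\frac{\partial F}{\partial\psi_{x''}}
-Fa^\psi_{x''}\frac{\psi_x\cdot\psi_{x''}}{N}\right\rangle .
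\label{DSpsi}
\ee
For $F=Q_{xx'}$ the first term on the right is bounded, and H\"older's
inequality gives $\|Q_{xx'}\|_2^2\le C+C\sqrt\omega\,\|Q_{xx'}\|_2$. Hence
$\|Q_{xx'}\|_2\le C\sqrt\omega$ for all $x,x'$.

Now take $F=\sigma_0$ and insert
$\psi_x\cdot\psi_{x''}/N=G_{xx''}+Q_{xx''}/\sqrt N$. With
$\eta=\omega^{3/2}N^{-1/2}$ the result is
\be
\av{\sigma_0\chi_x}+\sum_{x''}G_{xx''}^2\av{\sigma_0a^\psi_{x''}}=O(\eta).
\label{DS1}
\ee

For the Higgs field we use the identity
\[
\Phi_x\cdot(-\Delta_U\Phi)_x=v\sqrt N(-\Delta\sigma)_x
+\frac12\sum_{x'}|D\Phi|^2_{xx'},
\]
where $x'$ runs over the neighbours of $x$. Integration by parts with
$\Phi_x\cdot\partial/\partial\Phi_x$ then gives
\begin{multline}
\Big\langle nF+\Phi_x\cdot\frac{\partial F}{\partial\Phi_x}\Big\rangle
=v\sqrt N\big\langle F\,(-\Delta\sigma+va^\Phi)_x\big\rangle\\
+\Big\langle F\Big(2v\sigma_xa_x^\Phi+\frac12\sum_{x'}|D\Phi|^2_{xx'}\Big)
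\Big\rangle .
\label{DSphi}
\end{multline}
For $F=\sigma_0$ one has
$\Phi_x\cdot\partial F/\partial\Phi_x=\delta_{x0}(v\sqrt N+2\sigma_0)$.
Dividing by $v\sqrt N$ and using (\ref{moments}) we obtain
\be
\big\langle\sigma_0(-\Delta\sigma+va^\Phi)_x\big\rangle=\delta_{x0}+O(\eta).
\label{DS2}
\ee

Eqs.~(\ref{DS2}) and (\ref{DS1}) are convolution equations for the bounded
functions $\av{\sigma_0\sigma_x}$ and $\av{\sigma_0\chi_x}$. Their kernel in
momentum space is
\be
\begin{pmatrix}
\hat p^2+\lambda_2v^2/3&\quad\lambda_3v/6\\
\lambda_3vB(p,z)/3&\quad1+\lambda_1B(p,z)/6
\end{pmatrix}.
\label{matrix}
\ee
The determinant equals $[1+\lambda_1B(p,z)/6]\,G_\sigma^{-1}(p)$, and
$G_\sigma^{-1}(p)\ge v^2\leff(v^2)/3>0$. The inverse matrix is therefore
analytic and periodic in $p$, so its Fourier transform is absolutely summable.
It maps errors which are uniformly $O(\eta)$ to errors of the same order. Its
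upper left element is $G_\sigma(p)$, which proves the second part of
(\ref{R5}).

With $F=1$, Eqs.~(\ref{DSphi}) and (\ref{DSpsi}) show that (\ref{matrix}) at
$p=0$ maps $(\av\sigma,\av\chi)$ to a vector of size $O(\omega/\sqrt N)$.
Hence $\av\sigma=O(\omega/\sqrt N)$, which is the first part of (\ref{R5}).

For the vector field note that
\[
|D\Phi|^2_l=(|\Phi_x|-|\Phi_{x'}|)^2+N\sqrt{s_xs_{x'}}\,|\hat U_l-1|^2 .
\]
If $s_x,s_{x'}\ge v^2/2$, this bounds $\sqrt N|\hat U_l-1|$ by $C|D\Phi|_l$.
Otherwise $|\sigma_x|+|\sigma_{x'}|\ge v\sqrt N/4$, while
$|\hat U_l-1|\le2$. So $\sqrt N|\hat U_l-1|$ obeys the bound (\ref{moments})
as well.

The Haar measure is invariant under
$\hat U_l\to\exp(\tau e_a/\sqrt N)\hat U_l$, where $e_a$ is an imaginary unit.
Therefore $\av{\partial_\tau A^b_{l'}}=\av{A^b_{l'}\partial_\tau S}$ at
$\tau=0$, with
\begin{align*}
\partial_\tau A^b_{l'}&=\delta_{ll'}\big[\delta^{ab}+O(|\hat U_l-1|)\big],\\
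\partial_\tau S&=\sqrt{s_xs_{x'}}\,A_l^a
+\frac\beta N\sum_{p\ni l}\sqrt N\,(\im\hat U_p)^a .
\end{align*}
Here each plaquette product begins with $l$. Expanding the product gives
$\sqrt N\,\im\hat U_p=(dA)_p+O(\sqrt N\max_{j\in p}|\hat U_j-1|^2)$. The
moment bounds now yield
\[
\Big\langle A^b_{l'}\Big[\Big(v^2+\frac\beta Nd^*d\Big)A^a\Big]_l\Big\rangle
=\delta^{ab}\delta_{ll'}+O(\eta).
\]
The operator in this equation has finite range and is at least $v^2$, so its
inverse has a summable kernel. This proves (\ref{R6}) and completes iii).

\section{Discussion}

The simplest illustration is the theory of two real scalars, $n=N=1$, with
$\lambda_1=0$. Here $z_0=m_2^2$, and (\ref{crit}) reads
$\lambda_2<\lambda_3^2B(0,m_2^2)/6$. For $0<M^2<M_c^2$ the bound (\ref{R3})
becomes
\be
v_1^2\ge s_c-T_0-\frac{\lambda_2T_0(4s_*+3T_0)}{12(M_c^2-M^2)} .
\ee
Let $\lambda_3\to0$ at fixed $\gamma$ and $M^2/\lambda_3$. The first term grows
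as $1/\lambda_3$, while the others stay bounded. A single weakly coupled
phantom is thus enough to break the $Z_2$ symmetry. The tree-level potential
with squared masses $z_0$, $M^2$ and the same quartic couplings has its only
minimum at the origin.

Condition (\ref{crit}) separates two kinds of induced symmetry breaking. For
$\lambda_1>0$, Eq.~(\ref{Vder}) can be written in terms of combinations which
are invariant under the renormalisation of \cite{ps1}:
\be
\leff=\left(\lambda_2-\frac{\lambda_3^2}{\lambda_1}\right)
+\frac{\lambda_3^2}{\lambda_1^2}\,\frac1{\lambda_1^{-1}+B/6}.
\ee
The examples of \cite{ps1,ps2} have $\lambda_2-\lambda_3^2/\lambda_1>0$. Then
$M_c^2=0$, and the condensate appears because the phantom tadpole drives $M^2$
negative, even if the scale dependent parameter $m_{3,R}^2$ is positive. Under
our assumptions on the bare couplings, i) and iii) confirm such solutions at
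large finite $N$, together with their Higgs propagator. Since $s_*(M^2)$ is
continuous in this case, (\ref{R2}) shows that any jump of $\av s$ vanishes as
$N\to\infty$. When (\ref{crit}) holds, the condensate survives even for
$M^2>0$, and its jump tends to $s_c$. The criterion is therefore sharp in this
limit. The existence of the jump does not depend on any renormalisation
convention.

All results refer to a finite cut-off. The masses may be arbitrarily small in
lattice units, but $g_0$ and the constants in iii) depend on them. We have not
evaluated these constants, and make no claim about a particular
phenomenological choice such as $N\sim300$ in \cite{ps2}. For $M^2>M_t^2$ we
have shown that $v_N^2\le\delta s_c$, but not that it is exactly zero. The
errors in iii) are additive, so they do not locate the exact poles of the
propagators. Fermions and hypercharge are absent, as in \cite{ps1}.

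In conclusion, the phantom induced Higgs effect is a property of the ground
state at finite $N$. The $N=\infty$ potential bounds the exact phantom integral
through (\ref{square}) and (\ref{local}), and a Gaussian state saturates this
bound up to $\eps$ per site. The proof of i) for the ungauged model also
applies at finite temperature. One keeps the time extent fixed and even, and
uses Matsubara sums in $\ell$, $T$ and $B$; the constant $T_0$ stays finite.

It remains open whether the transition can be proved in the full
Coleman-Weinberg regime, where the ratio of the masses to the cut-off is
exponentially small in the inverse coupling.

\end{document}
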